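\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}\newcommand{\Sf}{\mathfrak S}
\newcommand{\Isoc}{\operatorname{Isoc}}\newcommand{\Spm}{\operatorname{Spm}}
\newcommand{\Spf}{\operatorname{Spf}}\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }

\begin{document}

\begin{center}
{\Large\bfseries TUBES OF FINITE RADIUS\\[1mm]
AND DIRECT IMAGES\\[2mm] IN RIGID COHOMOLOGY}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent AMS classification: 14F30, 14G22.

\noindent Key words: rigid cohomology, overconvergent ($F$-)isocrystals, tubes,
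Berthelot's conjecture, Cartan--Serre method.

\hd{R\'esum\'e.}
Nous donnons une d\'emonstration courte du th\'eor\`eme d'\'Etesse sur la
surconvergence des images directes. Elle n'utilise aucun rel\`evement et vaut
aussi pour tout morphisme projectif lisse.

\hd{Abstract.}
Let $\V$ be a complete discrete valuation ring of mixed characteristic and
$f:X\to S$ a proper smooth morphism over its residue field. \'Etesse proved
that the rigid direct images of an overconvergent isocrystal are overconvergent
and commute with base change, provided that $f$ lifts to $\V$ or is a relative
complete intersection. We give a short proof that makes no use of a lifting.
Newton's method contracts the closed tubes of $X$ into one another, so their
de Rham cohomology does not depend on the radius. The Cartan--Serre argument
then gives finiteness, and Nakayama's lemma gives base change. No direct image
theorem or base change theorem is quoted, and the proof applies unchanged to
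every smooth projective $f$.

\hd{Contents.}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[0.] Introduction
\item[I.] Tubes of finite radius: 1.~Notation; 2.~Contraction; 3.~Finiteness
and base change
\item[II.] Direct images of isocrystals: 4.~Coherence; 5.~Overconvergence
\item[III.] Direct images of $F$-isocrystals: 6.~Frobenius
\item[] Bibliography
\end{itemize}

\section*{0. Introduction}

\subsection*{0.1. Tubes of finite radius}

Chapter I contains all the analysis. Relative rigid cohomology is the de Rham
cohomology of a tube. If the family is lifted, the tube is proper over the base.
Otherwise it is an increasing union of closed tubes of radii $\eta<1$, each
relatively compact in the next, and its coherent cohomology is in general not
finite.

In \S2 we show that the inclusions of these closed tubes are isomorphisms on
de Rham cohomology [prop.~(2.1)]. The reason is one formula. If the $w_j$ are
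equations of $X$ and $\xi$ is the vector field of Newton's method, then
\[
w_j\bigl(x-s\,\xi(x)\bigr)=(1-s)\,w_j(x)+\text{a small error}.
\]
In \S3 we deduce finiteness from the compactness of the restriction maps
[prop.~(3.1)], and base change from finiteness [prop.~(3.2)].

The compactness method is due to Cartan and Serre [C-S], and to Kiehl [Ki] in
rigid geometry. Integration along a homotopy is used as in Monsky--Washnitzer
[M-W]. For overconvergent de Rham cohomology of tubes see Gro\ss e-Kl\"onne
[GK]. The principle that finiteness implies base change is found in Tsuzuki
[Ts]. The closest earlier work is that of Shiho [Sh], who studies relative
cohomology of finite radius and obtains its finiteness from log crystalline
cohomology. What we add is the contraction (2.1), which allows the compactness
method to be applied directly to the de Rham complex of a tube.

\subsection*{0.2. Direct images of isocrystals}

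In \S4 we let the radius tend to $1$ [theo.~(4.1)]. The results of \S5 follow
formally. Theorem (5.1) contains all parts of the main theorem of \'Etesse
[Et, II, (3.4.4)], with the same coefficients and over the same arbitrary formal
base. Theorem (5.3) contains its consequences for liftable projective families
and complete intersections [Et, II, (3.4.8.2), (3.4.8.6)]. The construction of
the stratification in (5.1) is Berthelot's.

For lifted families, the shortest earlier route we know is that of Berthelot
[B~1, th\'eo.~5] and Tsuzuki [Ts, \S4.1]. Like [Et], it starts from the direct
image theorem for proper rigid morphisms, which applies only while the family is
lifted. But the theorem also concerns base changes that do not extend to the
formal schemes, and there the lifting is lost. This requires a second argument;
see [Ts, 4.1.4] and the last steps of the proof of [Et, II, (3.4.4)]. Complete
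intersections require a third, in which they are lifted, compactified and glued.

Here one argument covers all three situations, because it needs only an
embedding. It also proves finiteness and base change instead of quoting them.
For a lifted family over a fixed base, (2.1) is vacuous and \S3 reduces to the
classical compactness argument. The facts taken from rigid cohomology are those
needed to set up its definitions; they are listed in 1.2.

Berthelot's conjecture [B~1, (4.3)] for an arbitrary proper smooth morphism is
now known. Ertl and Vezzani [E-V] proved it for constant coefficients, using
motives and solid modules. Qin [Q] proved it with coefficients, using a
six-functor formalism on analytic stacks, and reports an independent proof by
D'Addezio. We use none of this, and we do not treat morphisms that have no
embedding in the sense of 1.3.

\subsection*{0.3. Direct images of $F$-isocrystals}

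In Chapter III the residue field is perfect, and we add Frobenius structures
[theo.~(6.1)]; compare [Et, IV, (2.1), (3.1), (5.2)]. Base change reduces the
question to a fibre, where we repeat an argument of \'Etesse and Le Stum
[E-LS, 2.1].

\section*{I. Tubes of finite radius}

\subsection*{1. Notation}

\hd{1.1.}
The ring $\V$ has residue field $k$ of characteristic $p>0$, fraction field $K$
of characteristic $0$, and uniformizer $\pi$. Schemes over $k$ and formal schemes
over $\V$ are separated and of finite type. All radii lie in $|\pi|^{\mathbb Q}$.

A \emph{frame} $\Sf=(S,T,\T)$ consists of an open immersion of $k$-schemes
$S\subset T$ and a closed immersion of $T$ in a formal scheme $\T$. We work over
a fixed formal scheme $\W$, and call $\Sf$ \emph{smooth} if $\T\to\W$ is smooth
around $S$. If $\Sf'=(S',T',\T')$ is a frame with a $\W$-morphism
$(S',T')\to(S,T)$, we put $\Sf\times\Sf'=(S',T',\T\times_\W\T')$, with
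projections $p_1,p_2$.

An object of $\Isoc^\dag((S,T)/\W)$ is a family of coherent
$j^\dag\OO_{]T'[}$-modules, one for each such $\Sf'$, compatible with pull-back.
For $\W=\Spf\V$, one defines $\Isoc^\dag(S/K)$ by using all frames with a
morphism $S'\to S$, and $\Isoc(S/K)$ by using those with $S'=T'$. These two
categories are Zariski local on $S$ [LS, ch.~7, 8].

Sheaves are taken for the rigid topology. Points and neighbourhoods are taken in
the sense of Berkovich. Thus affinoids are compact, and a strict neighbourhood of
$]S[$ is a neighbourhood of it. The words ``by compactness'' refer to the
following fact: if an open set contains the intersection of a decreasing family
of compact sets, then it contains one of them.

\hd{1.2.}
Besides elementary affinoid geometry, we use the following facts.
\begin{itemize}
\item[(a)] A morphism of frames $(S,T,\T')\to(S,T,\T)$ which is the identity on
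$T$ and is \'etale around $S$ induces an isomorphism between strict
neighbourhoods of the tubes of $S$ [B~2, (1.3.5)], [LS, \S3.4]. In particular,
if $\Sf$ is smooth, $p_2:\Sf\times\Sf'\to\Sf'$ is locally a fibration in open
polydiscs on the tubes of $S'$, and so is faithfully flat there.

\item[(b)] Coherent $j^\dag\OO$-modules, their connections and their morphisms
come from strict neighbourhoods, uniquely up to shrinking. Restriction to $]S[$
is exact and faithful on such modules [B~2, (2.1.10), (2.1.11), (2.2.3)].

\item[(c)] If $\Sf$ is smooth, $\Isoc^\dag((S,T)/\W)$ is equivalent to the
category of coherent modules $M$ on $\Sf$ with a \emph{stratification}. This is
an isomorphism $\varepsilon:p_2^*M\to p_1^*M$ on $\Sf\times\Sf$ which is the
identity on the diagonal and satisfies the cocycle condition [LS, 7.2.2]. It
defines an integrable connection, for which it is horizontal. If $\W=\Spf\V$,
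then $M$ is locally free [B~2, (2.2.3)].

\item[(d)] Let $h:(X,Y,\Y)\to\Sf$ be a morphism of frames, smooth around $X$,
and let $E\in\Isoc^\dag((X,Y)/\W)$. The relative rigid cohomology
\[
M^i(\Sf)=R^ih_{K*}\bigl(E\otimes\Omega^\bullet_{]Y[/]T[}\bigr)
\]
does not depend on $\Y$. It has transitive pull-back maps in $(X,Y)$ and $\Sf$.
These are given by pull-back of forms when the morphisms extend to the formal
schemes. They are horizontal for the Gauss--Manin connections when the base
frames are smooth. If $Y\to T$ is proper and $E\in\Isoc^\dag(X/K)$, then
$M^i(\Sf)$ does not depend on $Y$ either [LS, \S\S6.5, 7.4, 8.2], [C-T, \S10].

\item[(e)] A proper morphism $\Y\to\T$ has proper generic fibre [L\"u, 3.1],
[Te, \S4]. So, for an affinoid $B=\Spm A$ over $\T_K$, every point of
$\Y_K\times_{\T_K}B$ has arbitrarily small affinoid neighbourhoods
$U\Subset U'$. This symbol means that $U\subset U'$ and that $\OO(U')$ is a
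quotient of some $A\langle x_1,\dots,x_n\rangle$ with $|x_l|<1$ on $U$. The
relation is stable under finite intersections.
\end{itemize}

\hd{1.3.}
A \emph{family} over $(S,T)$ is a proper morphism $Y\to T$ whose restriction
$f:X=Y\times_TS\to S$ is smooth. An \emph{embedding} of it over $\Sf$ is a
morphism of frames $h:(X,Y,\Y)\to\Sf$ such that $\Y\to\T$ is proper, and smooth
around $X$. The \emph{liftings} of [Et] are the embeddings with
$Y=\Y\times_\T T$.

Throughout, $E\in\Isoc^\dag((X,Y)/\W)$ is \emph{flat}: its realization on each
frame $(X',Y',\Y')$ is locally free on $]X'[$. By (a), it is enough to check this
on one smooth frame for $(X,Y)$, so this is the condition ``plat'' of
[Et, II, (3.2.1)]. It always holds when $\W=\Spf\V$.

\hd{1.4.}
For the rest of this chapter, fix an embedding over a frame $\Sf$ with $\T$
affine. The frame $\Sf$ need not be smooth. Let $J$ be the ideal of $T$ in $\T$,
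and $I\supset J\OO_\Y$ the ideal of $Y$ in $\Y$. Write $|J|$ and $|I|$ for the
maximum of the absolute values of local generators. These are continuous
functions on $\T_K$ and $\Y_K$. Choose finitely many $g_l\in\OO(\T)$ with
$S=T\cap\bigcup D(g_l)$, and put $|g|=\max|g_l|$.

Fix $\delta<1$. For $\lambda\le1$, $\delta<\eta<1$, and $B$ a rigid space over
$\{|J|\le\delta\}$, put
\[
V_\lambda=\{|J|\le\delta,\ |g|\ge\lambda\}\subset\T_K,\qquad
N_\eta(B)=\{|I|\le\eta\}\times_{\T_K}B .
\]
Since $X=Y\times_TS$, we have $N_\eta(V_1)\subset\,]X[$. Fix $\eta$ and take
$\lambda$ close to $1$. By (b) and compactness, $N_\eta(V_\lambda)$ is then
smooth over $V_\lambda$, and $E$ is a vector bundle on it with an integrable
relative connection. We always take $\lambda$ this large.

Fix a finite affine covering of $\Y$. If $B=\Spm A$ is an affinoid over
$V_\lambda$, it induces an affinoid covering of $N_\eta(B)$. Let $C_\eta(B)$ be
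the total alternating \v Cech complex of $E\otimes\Omega^\bullet_{N_\eta(B)/B}$
for this covering, and put
\[
D_\eta(B)=\varinjlim_{\eta'\downarrow\eta}C_{\eta'}(B),\qquad
H^i_\eta(B)=H^i\bigl(D_\eta(B)\bigr),
\]
the limit being over $\eta'>\eta$. Then $D_\eta(B)$ is a bounded complex of flat
$A$-modules.

\subsection*{2. Contraction}

\hd{Proposition (2.1).}
\textit{Let $\delta<\eta_0<\eta_1<1$. There is $\lambda<1$ such that, for every
affinoid $B$ over $V_\lambda$ and every $i$, the restriction
$H^i_{\eta_1}(B)\to H^i_{\eta_0}(B)$ is bijective.}

\pf
Properness plays no part in this proof. By the \v Cech spectral sequence we may
therefore assume that $\Y$ is affine, with $I=(w_1,\dots,w_m)$. After subdividing
$[\eta_0,\eta_1]$ we may assume that $\eta_1^2<\eta_0$. Choose $\eta_2>\eta_1$,
$\rho>1$ and $\kappa$ with
\[
\rho\delta<\eta_0,\qquad \rho\eta_2<\kappa,\qquad \kappa^2<\eta_0 .
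\]

\emph{Step 1: the vector field.}
Cover $X$ by finitely many open sets $Y\cap D(a_\alpha)\subset X$, with
$a_\alpha\in\OO(\Y)$, such that each $D(a_\alpha)\subset\Y$ has \'etale
coordinates over $\T$ belonging to $\OO(\Y)$. Let $U=Y\cap D(a)$ be one of them,
with coordinates $t_1,\dots,t_n$.

As $U$ is affine and smooth over $T$, the conormal map
$d:I/(I^2+J)\to\Omega^1_{\Y/\T}\otimes\OO_Y$ has a retraction on $U$. Lift the
image of $dt_l$ under this retraction to $\xi_l\in I[1/a]$. Applying the
retraction to $dw_j$ gives, on $D(a)$,
\[
\sum_l\xi_l\,\frac{\partial w_j}{\partial t_l}\equiv w_j\pmod{I^2+J}.
\tag{2.1.1}
\]

\emph{Step 2: the homotopy.}
By (a), the map $(x,y)\mapsto(x,t(y)-t(x))$ from $\Y\times_\T\Y$ to
$\Y\times\widehat{\mathbb A}^n$ is an isomorphism between strict neighbourhoods
of the tubes of $U$. Write its inverse as $(x,v)\mapsto(x,x+v)$. For $x\in\,]U[$,
$|v|<1$ and $c\in\OO(\Y)$, Taylor's formula reads
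$c(x+v)=\sum_\nu c_\nu(x)v^\nu$, where $c_\nu\in\OO(D(a))$ and so
$|c_\nu(x)|\le1$.

Let $Q_\mu=\{|J|\le\delta,\ |I|\le\eta_2,\ |a|\ge\mu\}\subset\Y_K$, and let
$\Delta_\rho$ be the disc $|s|\le\rho$. On $Q_1\times\Delta_\rho$ we have
$|s\xi|\le\rho\eta_2<\kappa$. By compactness, for $\mu$ close to $1$, the formula
\[
\Phi(x,s)=x-s\,\xi(x)
\]
defines a $\T_K$-morphism $Q_\mu\times\Delta_\rho\to\Y_K$ with $\Phi(x,0)=x$.

On $Q_1\times\Delta_\rho$, Taylor's formula and (2.1.1) give, for all $j$ and
$\alpha$,
\[
|w_j\circ\Phi-(1-s)w_j|<\eta_0,\qquad |a_\alpha\circ\Phi-a_\alpha|<\kappa .
\tag{2.1.2}
\]
Indeed, in the first expression the term of order one contributes at most
$\rho\max(\eta_2^2,\delta)$, and the higher terms at most $\kappa^2$. By
compactness, these strict inequalities still hold on $Q_\mu\times\Delta_\rho$
for $\mu$ close to $1$.

Likewise $(x,\Phi(x,s))$ lies in the tube of $X$ in $\Y\times_\T\Y$ when
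$x\in Q_1$. For $x\in Q_\mu$ and $\mu$ close to $1$, it therefore lies in a
strict neighbourhood on which the stratification of $E$ is defined and
horizontal. This gives a horizontal isomorphism $\Phi^*E\simeq\mathrm{pr}^*E$ on
$Q_\mu\times\Delta_\rho$, equal to the identity at $s=0$.

Fix $\mu$ with $\kappa<\mu<1$ such that all of this holds for every member of the
covering. Then, by compactness, fix $\lambda<1$ such that the sets
$\{|a_\alpha|\ge\mu\}$ cover $N_{\eta_2}(V_\lambda)$.

\emph{Step 3: integration.}
Let $B$ be an affinoid over $V_\lambda$. By Tate's acyclicity theorem, it is
enough to prove the assertion for the affinoids
\[
N'_\eta=N_\eta(B)\cap\{|a_\alpha|\ge\mu\text{ for all }\alpha\in\Lambda\},
\]
where $\Lambda$ is a non-empty set of indices. Take the map $\Phi$ attached to one
index in $\Lambda$, pull it back to $B$, and put $\Phi_1=\Phi(\cdot,1)$. Let
$\eta\ge\eta_0$ and $1<\rho'\le\rho$, with $\rho'\eta\le\eta_2$. By (2.1.2) and
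$\kappa<\mu$,
\[
\Phi(N'_\eta\times\Delta_{\rho'})\subset N'_{\rho'\eta},\qquad
\Phi_1(N'_{\eta_2})\subset N'_{\eta_0}.
\]

Let $\omega$ be an $E$-valued relative form on $N'_{\rho'\eta}$. Using
$\Phi^*E\simeq\mathrm{pr}^*E$, write
$\Phi^*\omega=\sum_{r\ge0}s^r(\beta_r+ds\wedge\gamma_r)$, where $\beta_r$ and
$\gamma_r$ are $E$-valued forms on $N'_\eta$. Since $\rho'>1$, the series
$P\omega=\sum_r\gamma_r/(r+1)$ converges. Since $\Phi^*$ commutes with $\nabla$,
\[
\Phi_1^*\omega-\omega=\nabla P\omega+P\nabla\omega\quad\text{on }N'_\eta .
\]

We may take $\rho'$ arbitrarily close to $1$. So $P$ acts on the limits of the
de Rham complexes of $N'_\eta$, both for $\eta\downarrow\eta_0$ and for
$\eta\downarrow\eta_1$. The map $\Phi_1^*$ sends the first limit to the second,
and the last formula shows that it is a homotopy inverse of the restriction.
\hfill$\square$

\subsection*{3. Finiteness and base change}

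Fix $\eta_0,\eta_1,\lambda$ as in (2.1), and an affinoid $B=\Spm A$ over
$V_\lambda$.

\hd{Proposition (3.1).}
\textit{The $A$-module $H=H^i_{\eta_0}(B)$ is finitely generated.}

\pf
By (e), there are finitely many affinoids
$U_\alpha\Subset U'_\alpha\subset N_{\eta_1}(B)$ such that the interiors of the
$U_\alpha$ cover the compact set $N_{\eta_0}(B)$. Let $C'$ and $C$ be the
\v Cech--de Rham complexes of $(U'_\alpha)$ and $(U_\alpha)$. Let $r:Z'\to Z$ be
the restriction map between their Banach modules of $i$-cocycles.

Write $A$ as a quotient of a Tate algebra $K\langle y\rangle$, and let $A_0$ be
the image of $\V\langle y\rangle$. It is noetherian and $\pi$-adically complete.
A superscript $\circ$ denotes a bounded open $A_0$-submodule of a Banach module.

\emph{Compactness.} For every $b$ there is a finitely generated $A_0$-module
$L\subset Z$ with
\[
r(Z'^\circ)\subset L+\pi^{b+1}Z^\circ. \tag{3.1.1}
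\]
Indeed, $C'^i$ is a finite sum of finite modules over algebras
$A\langle x\rangle$ as in (e). Let $e_m$ be generators. We can take for
$(C'^i)^\circ$ the closed $A_0$-span of the elements $x^\nu e_m$, and these tend
to $0$ in $C^i$. So the image of $(C'^i)^\circ$ in $C^i/\pi^{b+1}(C^i)^\circ$ is
finitely generated over $A_0$. As $A_0$ is noetherian, so is the image of
$Z'^\circ=Z'\cap(C'^i)^\circ$. Lifting generators to $r(Z'^\circ)$ gives (3.1.1),
with $Z^\circ=Z\cap(C^i)^\circ$.

\emph{Surjectivity.} By compactness, the $U_\alpha$ cover $N_\eta(B)$ for all
$\eta$ in some sequence decreasing strictly to $\eta_0$. Let $C_1,C_2,\dots$ be
the \v Cech--de Rham complexes of these tubes, for the common refinement of
$(U_\alpha)$ and the covering of 1.4. We get continuous maps
$C\to C_1\to C_2\to\cdots$ with $\varinjlim H^i(C_n)=H$.

The surjection $H^i_{\eta_1}(B)\to H$ of (2.1) factors through $H^i(C')$. Hence
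$Z'\to Z\to H$ is surjective. Consider the Banach modules
\[
G_n=\{(z,c)\in Z\times C_n^{i-1}: z=dc\text{ in }C_n^i\},
\]
with their projections $\mathrm{pr}:G_n\to Z$. The kernel of $Z\to H$ is
$\bigcup_n\mathrm{pr}(G_n)$. So $Z$ is the union of the images of the maps
$r+\mathrm{pr}:Z'\oplus G_n\to Z$. By Baire's theorem one image is non-meagre,
and by Banach's theorem the corresponding map is open. Thus, for some $n$ and $b$,
\[
\pi^bZ^\circ\subset r(Z'^\circ)+\mathrm{pr}(G_n^\circ)
\subset L+\mathrm{pr}(G_n^\circ)+\pi^{b+1}Z^\circ .
\]

Iterate this inclusion. The resulting series converge, because $A_0$ and
$G_n^\circ$ are complete. We obtain
$\pi^bZ^\circ\subset L+\mathrm{pr}(G_n^\circ)$, so the image of $L$ generates $H$
over $A$. \hfill$\square$

\hd{Proposition (3.2).}
\textit{For every affinoid $B'=\Spm A'$ over $B$, the map
$D_{\eta_0}(B)\otimes_AA'\to D_{\eta_0}(B')$ is a quasi-isomorphism. Hence
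$H^i_{\eta_0}(B)\otimes_AA'\simeq H^i_{\eta_0}(B')$ if $A'$ is flat over $A$, or
if all the $H^j_{\eta_0}(B)$ are flat over $A$.}

\pf
The cone is a bounded complex of flat $A'$-modules. Its cohomology is finitely
generated, by (3.1) for $B$ and $B'$ and the Tor spectral sequence.

Let $\mathfrak m$ be a maximal ideal of $A'$. The field $A'/\mathfrak m$ is finite
over both $A$ and $A'$, so tensor products with it need no completion. Modulo
$\mathfrak m$, both complexes therefore become $D_{\eta_0}(\Spm A'/\mathfrak m)$,
and the cone becomes acyclic. A highest non-zero cohomology module of the cone
would thus vanish modulo every $\mathfrak m$, contrary to Nakayama's lemma.
\hfill$\square$

\section*{II. Direct images of isocrystals}

Let $\Sf'$ be a frame with a morphism $(S',T')\to(S,T)$. We write $M^i(\Sf')$ for
the cohomology (d) of the pulled-back family $(X',Y')$, with coefficients in the
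pull-back $E'$ of $E$. If the morphism extends to a morphism of frames
$\Sf'\to\Sf$, an embedding $\Y$ over $\Sf$ gives an embedding $\Y\times_\T\T'$
over $\Sf'$.

\subsection*{4. Coherence}

\hd{Theorem (4.1).}
\textit{Let a family have an embedding over a frame $\Sf$, and let $E$ be flat.}
\begin{itemize}
\item[(i)] \textit{Each $M^i(\Sf)$ is a coherent $j^\dag\OO_{]T[}$-module.}
\item[(ii)] \textit{Let $u:\Sf'\to\Sf$ be a morphism of frames. Suppose that
$]S'[\,\to\,]S[$ is flat, or that all the $M^j(\Sf)$ are locally free on $]S[$.
Then $u^*M^i(\Sf)\to M^i(\Sf')$ is an isomorphism.}
\end{itemize}

\pf
\emph{For (i).} The question is local. We take $\T$ affine and work over
$\{|J|\le\delta\}$, with $\eta_0,\eta_1,\lambda$ as in \S3. By (3.1) and (3.2),
the modules $H^i_{\eta_0}(B)$, for $B$ affinoid and open in $V_\lambda$, form a
coherent sheaf $\mathcal H$ on $V_\lambda$. We show that
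$M^i(\Sf)=j^\dag\mathcal H$.

Consider the affinoid opens $W\subset\{|J|\le\delta\}$ on which either
$|g|\le\lambda$, or $|g|=|g_l|\ge\lambda$ for one fixed $l$. They form a basis of
the rigid topology. For such $W$ and $\lambda<\nu<1$, the set $W_\nu=W\cap V_\nu$
is affinoid or empty.

On $N_\eta(W)$, the functor $j^\dag$ is the limit of the direct images from the
$N_\eta(W_\nu)$. These inclusions are affinoid morphisms, and cohomology on
$N_\eta(W)$ commutes with filtered inductive limits. Hence
\[
G_\eta:=\mathbb H^i\bigl(N_\eta(W),j^\dag E\otimes\Omega^\bullet\bigr)
=\varinjlim_{\nu\to1}\mathbb H^i\bigl(N_\eta(W_\nu),E\otimes\Omega^\bullet\bigr),
\]
and so
\[
G^+_\eta:=\varinjlim_{\eta'\downarrow\eta}G_{\eta'}
=\varinjlim_{\nu\to1}H^i_\eta(W_\nu).
\]

By (2.1), applied to each pair of radii, all the transition maps of the
projective system $(G^+_\eta)_{\delta<\eta<1}$ are bijective. The maps
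$G_{\eta'}\to G^+_\eta\to G_\eta$ for $\eta'>\eta$ then show that
$\varprojlim G_\eta=G^+_{\eta_0}$ and $\varprojlim^1G_\eta=0$, in every degree.
The $N_\eta(W)$ form an increasing admissible covering of $]Y[\,\cap\,h_K^{-1}(W)$.
Milnor's exact sequence therefore gives, functorially in $W$,
\[
\mathbb H^i\bigl(]Y[\,\cap\,h_K^{-1}(W),\,j^\dag E\otimes\Omega^\bullet\bigr)
=G^+_{\eta_0}=\varinjlim_{\nu\to1}\mathcal H(W_\nu)=\Gamma(W,j^\dag\mathcal H).
\]
This proves (i).

\emph{For (ii).} By (i) and (b), it is enough to check the assertion on $]S'[$.
We may assume that $\T$ and $\T'$ are affine, and take an affinoid open
$W'\subset\,]S'[$ mapping into an affinoid open $W\subset\,]S[$. Let $J'$ be the
ideal of $T'$. Choose $\delta$ with $|J|\le\delta$ on $W$ and $|J'|\le\delta$ on
$W'$.

The ideal of $Y'$ in $\Y\times_\T\T'$ is generated by $I$ and $J'$. So the tube
of $Y'$ of radius $\eta>\delta$ over $W'$ is $N_\eta(W')$. By the proof of (i),
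the map to be studied is
$H^i_{\eta_0}(W)\otimes_{\OO(W)}\OO(W')\to H^i_{\eta_0}(W')$, and (3.2) applies.
\hfill$\square$

\subsection*{5. Overconvergence}

\hd{Theorem (5.1).}
\textit{Let $\Sf$ be a smooth frame over $\W$, and $\overline f:Y\to T$ a family
with an embedding over $\Sf$. Let $E\in\Isoc^\dag((X,Y)/\W)$ be flat, and
$i\ge0$.}
\begin{itemize}
\item[(i)] \textit{The module $M^i(\Sf)$, with its Gauss--Manin connection, is
the realization of an isocrystal
$R^i\overline f_{\rig*}E\in\Isoc^\dag((S,T)/\W)$, functorial in $E$.}
\item[(ii)] \textit{Let $\W'\to\W$ be flat, $\Sf'$ a smooth frame over $\W'$, and
$\varphi:(S',T')\to(S,T)$ a $\W$-morphism. Suppose that the pulled-back family
$\overline f{}'$ has an embedding over $\Sf'$; this is automatic if $\T$ is
proper over $\W$. Then there is a canonical base change isomorphism}
\[
\varphi^*R^i\overline f_{\rig*}E\ \simeq\ R^i\overline f{}'_{\rig*}E'
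\qquad\textit{in }\Isoc^\dag((S',T')/\W').
\]
\end{itemize}

\pf
\emph{For (i).} Both projections of $\Sf\times\Sf$ are flat around $S$. By (4.1),
$M^i(\Sf)$ is coherent and we have isomorphisms
\[
\varepsilon:\ p_2^*M^i(\Sf)\xrightarrow{\ \sim\ }M^i(\Sf\times\Sf)
\xleftarrow{\ \sim\ }p_1^*M^i(\Sf).
\]
Pull-back maps are transitive. So $\varepsilon$ is the identity on the diagonal.
It also satisfies the cocycle condition, since (4.1) identifies the three
pull-backs of $M^i(\Sf)$ to the triple product with $M^i(\Sf\times\Sf\times\Sf)$.
By (c), it defines an isocrystal.

Let $\nabla'$ be the connection defined by $\varepsilon$, and $\nabla$ the
Gauss--Manin connection. In local coordinates, with $\tau_l=p_2^*t_l-p_1^*t_l$,
\[
\varepsilon(p_2^*m)\equiv p_1^*m+\sum_l\tau_l\,p_1^*\nabla'_lm\pmod{(\tau)^2}.
\]
By (d), $\varepsilon$ is horizontal for the pull-backs of $\nabla$. Differentiate
with respect to $p_1^*t_l$ and restrict to the diagonal. This gives
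$0=\nabla_lm-\nabla'_lm$ on $]S[$, so $\nabla=\nabla'$ by (b).

\emph{For (ii).} If $\T$ is proper over $\W$, then $\Y\times_\W\T'$ is an
embedding over $\Sf'$. In all cases, the frame $\Sf\times\Sf'$ is smooth over
$\W'$, and its two projections are flat around $S'$. By (4.1),
\[
p_1^*M^i(\Sf)\xrightarrow{\ \sim\ }M^i(\Sf\times\Sf')
\xleftarrow{\ \sim\ }p_2^*M^i(\Sf').
\]
By transitivity, both maps respect the stratifications over $\W'$ defined in (i).
The outer terms are the realizations on $\Sf\times\Sf'$ of the two isocrystals to
be compared. We conclude by (c). \hfill$\square$

\hd{Remark (5.2).}
In [Et, II, (3.4.4)] the family has a lifting over $\Sf$, and $\W'\to\W$ is
smooth. Part (3.4.4.1) there is the case of (5.1) in which the family also has a
lifting over $\Sf'$. Part (3.4.4.2) is the case in which $\T$ is proper over
$\W$; its assertions (iii) and (iv) are the subcases where $\T'$ is proper over
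$\W'$ and where $S'=T'$. Part (3.4.4.3) is the case $S=T$, $S'=T'$.

\medskip
Now take $\W=\Spf\V$. For a proper smooth $k$-morphism $f:X\to S$, consider the
condition:
\begin{itemize}
\item[$(*)$] locally on $S$, the scheme $X$ has an immersion in a proper formal
$\V$-scheme $\mathcal P$ which is smooth around $X$.
\end{itemize}
It is stable under base change. It holds if $f$ lifts over a smooth frame with
$\T$ proper. It also holds if $f$ is projective locally on $S$, with $\mathcal P$
a product of two projective spaces. In particular it holds for relative complete
intersections.

\hd{Theorem (5.3).}
\textit{Let $f:X\to S$ be proper and smooth and satisfy $(*)$. Relative rigid
cohomology defines functors}
\[
R^if_{\rig*}:\Isoc^\dag(X/K)\to\Isoc^\dag(S/K),\qquad
R^if_{\mathrm{conv}*}:\Isoc(X/K)\to\Isoc(S/K).
\]
\textit{They commute with the forgetful functors and with every base change
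$S'\to S$. In particular, the fibre of $R^if_{\rig*}E$ at a closed point is the
rigid cohomology of the fibre of $f$.}

\pf
Isocrystals are local on $S$, and the modules $M^i$ are intrinsic by (d). So we
may assume that $S$ is closed in $\mathbb A^m_k$ and that $\mathcal P$ exists.

Let $\Sf'$ be any frame with a morphism $S'\to S$. Since $X'$ is proper over
$S'$, it is closed in $\mathcal P\times S'$. Its schematic closure $Y'$ in
$\mathcal P\times T'$ is therefore a family over $(S',T')$, with embedding
$\mathcal P\times\T'$. By (4.1)(i), all the $M^j(\Sf')$ are coherent.

They are also locally free on $]S'[$. To see this, we may shrink $\T'$ so that
$T'=S'$. For the smooth frame $\Sf=(S,S,\widehat{\mathbb A}^m)$, the module
$M^j(\Sf)$ is locally free by (5.1) and (c). The projections of $\Sf\times\Sf'$
are flat on generic fibres, so $p_2^*M^j(\Sf')\simeq p_1^*M^j(\Sf)$ by (4.1).
Finally, $p_2$ is faithfully flat on tubes by (a).

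By the second case of (4.1)(ii), all the pull-back maps between the $M^i(\Sf')$
are isomorphisms. So these modules form an overconvergent isocrystal. Using only
frames with $S'=T'$ gives the convergent case. Base change and the forgetful
functor merely restrict the class of frames, so the compatibilities are
immediate. \hfill$\square$

\section*{III. Direct images of $F$-isocrystals}

\subsection*{6. Frobenius}

Suppose that $k$ is perfect. Let $q=p^a$, and let $\sigma$ be an automorphism of
$\V$ lifting the $q$-th power map of $k$. Write $F_X$ and $F_S$ for the $q$-th
power Frobenius morphisms.

\hd{Theorem (6.1).}
\textit{Under the hypotheses of (5.3), the natural map
$F_S^*R^if_{\rig*}E\to R^if_{\rig*}F_X^*E$ is an isomorphism, and likewise in the
convergent case. Hence the functors of (5.3) send $F^a$-isocrystals to
$F^a$-isocrystals, compatibly with base change.}

\pf
The morphism $F_S$ is a $k$-morphism followed by an isomorphism over $\sigma$. So
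(5.3) identifies the source with $R^if^{(q)}_{\rig*}G$, where
$f^{(q)}:X^{(q)}\to S$ and $G$ are the pull-backs of $f$ and $E$ by $F_S$. The map
in question is then pull-back by the relative Frobenius $F:X\to X^{(q)}$.

By (b) and (c), we can test it on fibres at the classical points of a tube. These
are given by frames $(\Spec k',\Spec k',\Spf\V')$, with $\V'$ a finite extension
of $\V$ which we are free to enlarge. We may thus assume that $S=\Spec k$ and that
$\V$ contains the group $\mu_q$ of $q$-th roots of unity. As $X$ is now proper,
rigid and convergent cohomology agree. It is enough to show that
\[
F^*:H^i_{\mathrm{conv}}(X^{(q)},G)\to H^i_{\mathrm{conv}}(X,F^*G)
\]
is bijective for every smooth $X$ and every convergent isocrystal $G$ on
$X^{(q)}$.

By the \v Cech spectral sequence we may assume that $X$ is affine and \'etale over
$\mathbb G_m^d$. Then $F$ is the base change of the $q$-th power map of
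$\mathbb G_m^d$. Lift $X^{(q)}$ to a formal scheme $\mathcal Z$ \'etale over
$\widehat{\mathbb G}_m^d$, and let $\mathcal X\to\mathcal Z$ be the base change of
the $q$-th power map. Then $\mathcal X$ is a smooth lifting of $X$, and
$\mathcal X_K\to\mathcal Z_K$ is finite \'etale and Galois with group $\mu_q^d$.

Hence $F^*$ identifies its source with the $\mu_q^d$-invariants of its target.
Every element of $\mu_q^d$ reduces to the identity of $X$, so it acts trivially on
the target by (d). \hfill$\square$

\section*{Bibliography}
{\small
\begin{itemize}\setlength{\itemsep}{1pt}
\item[{[B 1]}] P. Berthelot, \emph{G\'eom\'etrie rigide et cohomologie des
vari\'et\'es alg\'ebriques de caract\'eristique $p$}, M\'em. Soc. Math. France 23
(1986), 7--32.
\item[{[B 2]}] P. Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a
supports propres, premi\`ere partie}, Pr\'epublication IRMAR 96-03, Rennes, 1996.
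\item[{[C-S]}] H. Cartan, J.-P. Serre, \emph{Un th\'eor\`eme de finitude
concernant les vari\'et\'es analytiques compactes}, C. R. Acad. Sci. Paris 237
(1953), 128--130.
\item[{[C-T]}] B. Chiarellotto, N. Tsuzuki, \emph{Cohomological descent of rigid
cohomology for \'etale coverings}, Rend. Sem. Mat. Univ. Padova 109 (2003),
63--215.
\item[{[E-V]}] V. Ertl, A. Vezzani, \emph{Berthelot's conjecture via homotopy
theory}, arXiv:2406.02182.
\item[{[Et]}] J.-Y. \'Etesse, \emph{Images directes et fonctions $L$ en
cohomologie rigide}, arXiv preprint, March 2008.
\item[{[E-LS]}] J.-Y. \'Etesse, B. Le Stum, \emph{Fonctions $L$ associ\'ees aux
$F$-isocristaux surconvergents I}, Math. Ann. 296 (1993), 557--576.
\item[{[GK]}] E. Gro\ss e-Kl\"onne, \emph{Finiteness of de Rham cohomology in
rigid analysis}, Duke Math. J. 113 (2002), 57--91.
\item[{[Ki]}] R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen
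in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967), 191--214.
\item[{[LS]}] B. Le Stum, \emph{Rigid cohomology}, Cambridge Tracts in Math. 172,
Cambridge University Press, 2007.
\item[{[L\"u]}] W. L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic
geometry}, Math. Ann. 286 (1990), 341--371.
\item[{[M-W]}] P. Monsky, G. Washnitzer, \emph{Formal cohomology I}, Ann. of
Math. 88 (1968), 181--217.
\item[{[Q]}] J. Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203.
\item[{[Sh]}] A. Shiho, \emph{Relative log convergent cohomology and relative
rigid cohomology II}, arXiv:0707.1743.
\item[{[Te]}] M. Temkin, \emph{On local properties of non-Archimedean analytic
spaces}, Math. Ann. 318 (2000), 585--607.
\item[{[Ts]}] N. Tsuzuki, \emph{On base change theorem and coherence in rigid
cohomology}, Doc. Math., Extra Volume Kato (2003), 891--918.
\end{itemize}}

\end{document}
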